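# Scrambling and thermalization in the Ising model on random graphs at every intermediate connectance

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of up to fifteen spins suggest that the mixed-field Ising model on Erdős–Rényi graphs becomes chaotic in the thermodynamic limit at every connectance $\tilde M$ other than $0$ and $1$. We prove a dynamical form of this expectation. For every $0<\tilde M<1$, the time-averaged weight of a local operator on short Pauli strings decays to zero. The decay sets in at times of order $L^{3/2}\sqrt{\tilde M/(1-\tilde M)}$ for $L$ spins, and obeys a power-law bound whose constants do not depend on $\tilde M$. We draw consequences for three probes of chaos. First, random product states thermalize, and for a typical bath state every moment of the projected ensemble approaches the Haar ensemble. Second, the plateau of the partial spectral form factor converges to its random-matrix value, its fluctuations vanish, and almost all eigenstates are thermal. Finally, the saturation value of the Krylov complexity diverges. At $\tilde M=0$ and $1$, a finite part of a spin operator never spreads and the plateau stays above the random-matrix value.

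## I. Introduction

Ising models on random graphs underlie quantum annealing and variational optimization. They also offer a simple setting in which to ask how geometry controls quantum chaos. The control parameter is the connectance $\tilde M$, the fraction of spin pairs that interact. The spins are free at $\tilde M=0$, and they form the integrable Lipkin–Meshkov–Glick (LMG) model at $\tilde M=1$.

Between these limits, the evidence for chaos has been numerical. Grabarits *et al.* found random-matrix level statistics in the transverse-field model [1]. Sreejith and Manna studied the projected ensemble (PE), the partial spectral form factor (pSFF) and the Krylov complexity (KC) in a mixed field [2]. They found a chaotic window that widens with system size. Both works expect it to fill the interval $0<\tilde M<1$ in the thermodynamic limit.

The available rigorous results seem to point the other way. At fixed connectance the free-energy density converges to that of a single collective spin [3], and quench dynamics at fixed times follows the fully connected model [4]. The usual proofs of weak eigenstate thermalization rely on translation invariance [5], which a random graph lacks.

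At infinite temperature, the mean and the random part of the adjacency matrix produce local fields of the same order. Each part has been studied separately. Couplings of zero mean lead to spin dynamical mean-field theory, in which a spin precesses in a self-consistent Gaussian field [6,7]. Uniform couplings lead to a classical collective spin and slow scrambling [8,9], and to non-ergodic operator dynamics [10]. At fixed connectance neither part is a perturbation of the other.

In this work, we derive the joint limit of the two and prove that it scrambles local operators. The main ingredient is a bound on the memory of a spin in a self-consistent Gaussian field that holds under an *arbitrary* additional drive. The collective spin acts as such a drive, so its equation of motion never has to be solved.

The paper proceeds as follows. Section II defines the model, states the theorem and treats $\tilde M=0,1$. Sections III–V apply the theorem to the PE, the pSFF and the KC. Section VI discusses what remains open. The theorem is proved in Appendices A–D.

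## II. The model and its scrambling time

We study
$$
H=-\frac JM\sum_{i<j}A_{ij}Z_iZ_j-\frac1L\sum_i(gX_i+hZ_i),\qquad J,g,h\neq0. \tag{1}
$$
Here $A_{ij}$ is the adjacency matrix of a uniformly random graph with $L$ vertices and $M=\tilde M\binom L2$ edges. Reference [2] uses $J=g=1$ and $h=0.1$. We allow $\tilde M$ to depend on $L$ and, except in Sec. II B, assume
$$
\tilde M\ge\frac{\ln L}{L},\qquad \limsup_{L\to\infty}\tilde M<1. \tag{2}
$$
This includes every fixed $0<\tilde M<1$.

Throughout, $A$ is a fixed set of $L_A$ sites and $B$ is its complement. We write $d=2^L$, $d_A=2^{L_A}$, $(O|O')=\mathrm{Tr}(O^\dagger O')/d$ and $\|O\|^2=(O|O)$. An overbar denotes the graph average. Time averages are $[f]_T=T^{-1}\int_0^Tf\,dt$, with $[f]_\infty$ their limit. The *size* of a Pauli string is its number of non-identity factors.

### A. Scrambling at intermediate connectance

Let $P\ne\mathbb 1$ be a Pauli string on $A$, and let $P(t)=e^{iHt}Pe^{-iHt}$. For a Pauli string $S$, let $N_\perp(S)$ count its factors $X$ and $Y$. Define
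$$
W_k(t)=\sum_{S:\,N_\perp(S)\le k}(S|P(t))^2 . \tag{3}
$$
Thus $W_k$ bounds the weight of $P(t)$ on strings of size at most $k$, and also includes all diagonal strings. It is even in $t$ because $H$ is real. The relevant unit of time is
$$
t_L=\frac{M}{|J|\sqrt{L\tilde M(1-\tilde M)}}\simeq\frac{L^{3/2}}{2|J|}\sqrt{\frac{\tilde M}{1-\tilde M}} . \tag{4}
$$

**Theorem.** *There are constants $C,\gamma>0$, depending only on $h/g$, such that under condition (2), for every integer $k\ge0$ and every $T>0$,*
$$
\limsup_{L\to\infty}\ \overline{[W_k]_{Tt_L}}\ \le\ 3^{L_A}\,C\left(\frac{k+1}{T}\right)^{\gamma}. \tag{5}
$$

Since $0\le W_k\le1$, Markov's inequality turns this into a statement about typical graphs.

*The time scale is sharp:* Evolution under the fields alone keeps $P$ supported on $A$. By Duhamel's formula, it differs from $P(t)$ in norm by at most $2t$ times the norm of the Ising terms touching $A$. There are on average at most $L_AL\tilde M$ such terms, and they are orthogonal. Hence
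$$
\overline{W_{L_A}(t)}\ge1-\frac{4L_A}{1-\tilde M}\Big(\frac t{t_L}\Big)^2. \tag{6}
$$
At fixed connectance, scrambling therefore takes a time of order $L^{3/2}$. This exceeds the precession period by a factor of order $\sqrt L$, so it is invisible on the time scale of collective motion.

*Idea of the proof:* We measure $W_k$ by comparing $P(t)$ with a replica conjugated by a sparse random string of $Z$'s. The fields that $B$ exerts on $A$ remain classical (Appendix A). Given the collective variables, these fields are Gaussian, and one component of them is independent of the replica (Appendix B). Self-consistency forces this component to be resonant with the spin that it drives, so the two replicas dephase (Appendix C).

### B. Conserved charges at $\tilde M=0$ and $1$

Let $\boldsymbol\sigma_i=(X_i,Y_i,Z_i)$, and let $\mathbf n=(n_x,0,n_z)$ be a unit vector along the field. At $\tilde M=0$ the Ising term is absent, and $\mathbf n\cdot\boldsymbol\sigma_i$ is conserved.

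At $\tilde M=1$, every transposition of spins commutes with $H$. With $\mathbf m=L^{-1/2}\sum_{j\ne i}\boldsymbol\sigma_j$, the operator
$$
I_i=(\boldsymbol\sigma_i\cdot\mathbf m)\,H/\|H\|
$$
is therefore conserved, and its strings have size at most four. Up to $O(L^{-1/2})$ in every normalized Schatten norm of finite order, $H/\|H\|=\pm\,\mathbf n\cdot\mathbf m$. The joint moments of $\mathbf m$ tend to those of a standard Gaussian vector. It follows that $\|I_i\|^2\to5$ and $(\sigma_i^a|I_i)^2\to n_a^2$.

The projection of $P(t)$ on a conserved operator is constant, as in Mazur's bound [11]. At both endpoints we thus have, for $P=X_i$ and uniformly in time,
$$
W_4(t)\ge n_x^2/5-o(1). \tag{7}
$$
No bound like (5) can hold there, whatever the unit of time.

## III. Projected ensemble and deep thermalization

Measuring $B$ in the $Z$ basis leaves $A$ in the unnormalized state $\psi_b=\langle b|\psi(t)\rangle$. The $n$th moment of the PE is [12]
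$$
\rho^{(n)}=\sum_bf(\psi_b),\qquad f(z)=\frac{(zz^\dagger)^{\otimes n}}{|z|^{2n-2}} .
$$
Let $\Delta^{(n)}(t)$ be its trace distance from the Haar moment.

**Corollary 1.** *Averaged over the graph and the initial state, $[\Delta^{(n)}]_{Tt_L}$ tends to zero as $L\to\infty$ and then $T\to\infty$, in both of the following cases.*

*(a) $n=1$, and the initial state is a product of independent spins drawn uniformly from the Bloch sphere, from its equator, or from $\{|0\rangle,|1\rangle\}$.*

*(b) $n$ is arbitrary, and the initial state is $|a\rangle\otimes|\chi\rangle$, with $|a\rangle$ any state of $A$ and $|\chi\rangle$ Haar random on $B$.*

*Proof.* (a) We use the known link between operator size and random product states [13]. In each ensemble, distinct strings have uncorrelated expectation values, and $\mathbb E\langle S\rangle^2\le2^{-N_\perp(S)}$. Hence $\mathbb E\langle P(t)\rangle^2\le W_k(t)+2^{-k}$. Moreover $4(\Delta^{(1)})^2\le\sum_{P\ne\mathbb 1}\langle P(t)\rangle^2$, where the sum runs over strings on $A$. Apply (5), and then let $k\to\infty$.

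(b) The function $f$ is homogeneous of degree two and smooth away from zero. Therefore
$$
\|f(z)-f(z')\|_1\le C_n(|z|+|z'|)\,|z-z'| ,
$$
where $\|\cdot\|_1$ is the trace norm. So $\rho^{(n)}$ is a Lipschitz function of $\chi$, with a constant independent of $L$ and $t$. By the Poincaré inequality on the sphere, its mean deviation from $\mathbb E_\chi\rho^{(n)}$ is $O(d^{-1/2})$, as in Ref. [12].

By homogeneity, $\mathbb E_\chi\rho^{(n)}$ is unchanged if $\chi$ is replaced by a complex Gaussian vector of covariance $d_A/d$. Then $\psi_b$ has the law of $\rho_b^{1/2}\xi$, where $\xi$ is a standard complex Gaussian vector and
$$
\rho_b=\langle b|\rho|b\rangle,\qquad d\rho=\mathbb 1+\sum_{P\ne\mathbb 1}\langle a|P|a\rangle P(-t).
$$
Replacing every $\rho_b$ by $1/d$ gives exactly the Haar moment. Use the Lipschitz bound, the Cauchy–Schwarz inequality, and $|\sqrt r-d^{-1/2}|\le\sqrt d\,|r-1/d|$ for $r\ge0$. This gives
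$$
\big\|\mathbb E_\chi\rho^{(n)}-\rho^{(n)}_{\rm Haar}\big\|_1\le2C_n\Big(d\sum_b\mathrm{Tr}\,(\rho_b-1/d)^2\Big)^{1/2}.
$$
The square root is the norm of the part of $d\rho-\mathbb 1$ that is diagonal on $B$. Strings diagonal on $B$ have $N_\perp\le L_A$. The square root is therefore at most $\sum_{P\ne\mathbb 1}W_{L_A}(t)^{1/2}$, and (5) applies. ∎

## IV. Partial spectral form factor and eigenstates

The pSFF is [14]
$$
K_A(t)=\frac1{d\,d_A}\mathrm{Tr}_B\big[\mathrm{Tr}_Ae^{-iHt}\;\mathrm{Tr}_Ae^{iHt}\big]=\frac1{d_A^2}\Big(1+\sum_{P\ne\mathbb 1}c_P(t)\Big), \tag{8}
$$
where $c_P(t)=(P|P(t))$. The second form follows from $\sum_PPOP=d_A\,\mathbb 1_A\otimes\mathrm{Tr}_AO$. Random-matrix theory predicts a plateau at $1/d_A^2$ as $L\to\infty$.

The plateau is reached at late times, so the time average must now be taken *before* the thermodynamic limit.

**Corollary 2.** *Under condition (2),*
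$$
\lim_{L\to\infty}\overline{\big[(K_A-d_A^{-2})^2\big]_\infty}=0 .
$$
*Moreover, for any choice of eigenbasis $\{|E\rangle\}$ of $H$,*
$$
\lim_{L\to\infty}\overline{\frac1d\sum_E\big\|\mathrm{Tr}_B|E\rangle\langle E|-\mathbb 1/d_A\big\|_1}=0 .
$$

*Proof.* We use the fact that finite-time autocorrelations control infinite-time averages; see Ref. [15]. Write $c_P(t)=\sum_\nu w_\nu e^{i\nu t}$, with $w_\nu=w_{-\nu}\ge0$. Then $c_P^2$ also has nonnegative Fourier coefficients. A triangular window has a nonnegative Fourier transform, so for every $t_0>0$,
$$
[c_P^2]_\infty\le\frac2{t_0}\int_0^{t_0}\Big(1-\frac t{t_0}\Big)c_P^2\,dt\le2\,[W_{L_A}]_{t_0}.
$$
Put $t_0=Tt_L$, let $L\to\infty$, and then let $T\to\infty$. We obtain
$$
\overline{[c_P^2]_\infty}=\overline{\textstyle\sum_\nu w_\nu^2}\to0. \tag{9}
$$
With (8), this proves the first claim.

The time average of $P(t)$ has squared norm $w_0$, and it has the same diagonal elements as $P$ in any eigenbasis. Hence $d^{-1}\sum_E\langle E|P|E\rangle^2\le w_0$. By (9), $\overline{w_0}\to0$, which proves the second claim. ∎

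*Purity:* The second claim is weak eigenstate thermalization. It implies that the eigenstate-averaged purity computed in Ref. [2] tends to its minimum, $1/d_A$.

*The endpoints:* The charges of Sec. II B give $w_0\ge n_x^2/5-o(1)$ for $X_i$ and $w_0\ge n_z^2/5-o(1)$ for $Z_i$. At $\tilde M=0$ and $1$, therefore,
$$
\liminf_{L\to\infty}\,[K_A]_\infty\ge d_A^{-2}\,(1+L_A/5). \tag{10}
$$
In the thermodynamic limit the plateau is constant on $0<\tilde M<1$ and jumps at both ends. Its smooth variation in small systems is a finite-size effect.

## V. Operator spreading and Krylov complexity

Let $\varphi_n(t)$ be the amplitude of $P(t)$ on the $n$th Krylov operator, and let $\mathcal C(t)=\sum_nn|\varphi_n|^2$ [16].

**Corollary 3.** *There is $c>0$, independent of $\tilde M$, such that $\liminf_L\overline{[\mathcal C]_{Tt_L}}\ge cT$ for all large $T$. The saturation value $[\mathcal C]_\infty$ diverges in probability as $L\to\infty$.*

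*Proof.* The $n$th Krylov operator contains only strings of size at most $L_A+n$. Hence $\sum_{n\le k-L_A}|\varphi_n|^2\le W_k$, and $\mathcal C\ge(k-L_A)(1-W_k)$ for $k\ge L_A$. Choose $k$ proportional to $T$, with the right side of (5) at most $1/2$. This proves the first claim.

Let $p_n$ be the orthonormal polynomials of the measure $w_\nu$. Then
$$
[|\varphi_n|^2]_\infty=\sum_\nu w_\nu^2\,p_n(\nu)^2\le\max_\nu w_\nu .
$$
By (9), the right side tends to zero in probability. The late-time weight on any fixed initial segment of the Krylov chain therefore vanishes. ∎

## VI. Conclusion and outlook

We have proved that the mixed-field Ising model on Erdős–Rényi graphs scrambles local operators at every fixed connectance strictly between $0$ and $1$, and fails to do so at the endpoints. The result extends to sparse graphs with mean degree of order $\ln L$. It replaces the finite-size extrapolation of Ref. [2] by limit theorems for the pSFF plateau, for the eigenstate purity, and for thermalization from the initial states of Corollary 1. It also identifies the scrambling time.

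Several questions remain open. We have not proved Wigner–Dyson statistics, the ramp of the pSFF, or thermalization of every bulk eigenstate. Corollary 1 concerns times of order $t_L$. It does not cover the particular state polarized along $y$ used in Ref. [2], or higher moments of the PE for product states. The regime $\tilde M\to1$ lies outside condition (2). Finally, the exponent $\gamma$ produced by the proof is very small, and we do not expect it to be optimal.

## Appendix A: Classical fields in the thermodynamic limit

*Rescaling:* Write $p=\tilde M$, and take $A$ to be the support of $P$. Set
$$
\Lambda_{ij}=\frac{A_{ij}-p}{\sqrt{Lp(1-p)}}\quad(i\neq j),\qquad \Lambda_{ii}=0,\qquad\mu=\sqrt{\frac p{1-p}} .
$$
Since $W_k$ is even in time, we may replace $H$ by $-\mathrm{sgn}(J)\,t_LH$. With a suitable sign of $\mathbf n$, this equals
$$
\sum_{i<j}\Big(\Lambda_{ij}+\frac\mu{\sqrt L}\Big)Z_iZ_j+\omega\sum_i\mathbf n\cdot\boldsymbol\sigma_i,\qquad\omega=\frac{t_L}L\sqrt{g^2+h^2}\to\infty .
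$$
In the frame rotating with the field, the propagator $\hat U(t)$ is generated by
$$
\sum_{i<j}\Big(\Lambda_{ij}+\frac\mu{\sqrt L}\Big)\,\boldsymbol\sigma_i\cdot\Gamma_t\boldsymbol\sigma_j . \tag{A1}
$$
Here $\Gamma_t$ is the projector on the $z$ axis as it precesses about $\mathbf n$ at frequency $2\omega$. Its period average is
$$
\Gamma=n_z^2\,\mathbf n\mathbf n^T+\tfrac12n_x^2\,(1-\mathbf n\mathbf n^T).
$$
We use that $\Gamma\ge\lambda:=\min(n_z^2,n_x^2/2)>0$ and that $\mathrm{tr}\,\Gamma^2\le1$.

*Taking the limit:* Pass to a subsequence that realizes the upper limit in (5) and along which $\mu$ converges. Let $\mathbb E$ average over the graph and the auxiliary random variables introduced below. Put $\tau(O)=\mathbb E\,\mathrm{Tr}\,O/d$ and $\|O\|_q=\tau(|O|^q)^{1/q}$.

We take limits along a free ultrafilter, and identify sequences of operators whose difference tends to zero in $\|\cdot\|_2$. This is the tracial ultraproduct [17], of which we use three standard properties.

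1. Sequences bounded in operator norm form a von Neumann algebra with trace $\tau$.
2. Sequences with every $\|\cdot\|_q$ bounded ($q<\infty$) define elements with all moments. Their sums, products and traces pass to the limit, as do the unitaries that they generate.
3. Commuting self-adjoint elements generate an abelian algebra, so they are ordinary random variables. There is a trace-preserving conditional expectation onto this algebra.

The operators that multiply $\Gamma_t$ in the equations of motion below are bounded in every $\|\cdot\|_q$, and so are their time derivatives. Integration by parts then replaces $\Gamma_t$ by $\Gamma$ under a time integral, with error $O(1/\omega)$. The same bounds let time integrals pass to the limit.

*Bath operators:* Define
$$
G^{bc}=\tfrac12\sum_{i\ne j\in B}\Lambda_{ij}\sigma_i^b\sigma_j^c,\qquad \mathbf m=L^{-1/2}\sum_{j\in B}\boldsymbol\sigma_j .
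$$
Up to a constant, the part of (A1) inside $B$ is $\sum_{bc}(\Gamma_t)_{bc}\,(G^{bc}+\tfrac12\mu\sqrt L\,m^bm^c)$. Call its propagator $U_B$. In Appendices A and B, $O(t)$ means $U_B^\dagger OU_B$.

For independent edges with $Lp\ge\ln L$, the centered adjacency matrix has norm $O(\sqrt{Lp})$ with probability at least $1-L^{-3}$ [18, Theorem 5.2]. The edge count equals its mode $M$ with probability at least $L^{-2}$. In our ensemble, therefore, $\|\Lambda\|_{\rm op}\le\kappa$ with probability tending to one, for some constant $\kappa$. When the block of $\Lambda$ on $B$ violates this bound, we replace it by zero in $G$. This changes no limit.

If $O$ contains only strings of size at most $k$, then
$$
\|[G^{bc},O]\|\le4\kappa(k+1)\|O\| . \tag{A2}
$$
To see this, note that the commutator changes the size of a string by $\pm1$, and that its lowering part is the adjoint of its raising part. The raising part is a sum of two terms. One attaches $\sigma_j^c$ to an empty site $j$ of $\frac12\sum_i\Lambda_{ij}[\sigma_i^b,O]$ and sums over $j$. The other has $b$ and $c$ exchanged. We have $\sum_i\|[\sigma_i^b,O]\|^2\le4k\|O\|^2$, and each resulting string arises from at most $k+1$ values of $j$. Each term thus has norm at most $\kappa(k+1)\|O\|$, which proves (A2).

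*Sources and replica:* Let $v^{(1)},v^{(2)},\dots$ be independent vectors indexed by $B$, and independent of the graph on $B$. Their entries are independent Bernoulli($p$) variables, centered and scaled to variance $1/L$. A *source* $v$ is one of these vectors or the constant vector $L^{-1/2}$. Every source has $\max_j|v_j|\to0$, and $|v|$ has bounded moments. For each source define
$$
\Psi_0=\sum_jv_j\boldsymbol\sigma_j,\qquad\Psi_{n+1}=i[G,\Psi_n].
$$
The tensor $\Psi_n$ has rank $2n+1$. Its components are Hermitian and have size at most $n+1$. By (A2),
$$
\|\Psi_n\|_2\le\kappa_1^{\,n+1}\,n! \tag{A3}
$$
for a constant $\kappa_1$, where the norm includes the sum over components.

All higher moments are bounded too. Indeed, for a Hermitian operator of size at most $k$, the normalized $q$-norm ($q\ge2$) is at most $(q-1)^{k/2}$ times the normalized 2-norm [19].

Finally, fix $0<\delta<1$. Let $Q$ be an independent random string that contains each $Z_j$ independently with probability $\delta/2$. Write $O^\star=QOQ$.

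For $O$ of size at most $k$, we have $\|[\Psi_0^a,O]\|\le2k\max_j|v_j|\,\|O\|$. By the Jacobi identity and (A2), the same bound holds for each component of $\Psi_n$, with a constant depending on $n$ and $k$. Hence all the $\Psi_n$ and $\Psi_n^\star$, for all sources, commute in the limit. Let $\mathcal Z$ be the abelian algebra that they generate, and let $\mathsf E$ be the conditional expectation onto it.

**Lemma A.** *For every source, every $n$ and every $t\ge0$, the components of $\Psi_n(t)$ and $\Psi_n(t)^\star$ belong to $L^2(\mathcal Z)$.*

*Proof.* The total spin generates rotations, so $i[\sqrt L\,m^c,\Psi_n]=\Omega^c\Psi_n$. Here $\Omega^c$ is a real antisymmetric matrix on the tensor indices, of norm at most $2(2n+1)$. Since $\mathbf m$ commutes with $\Psi_n$ in the limit,
$$
\dot\Psi_n(t)=\Gamma\!:\!\Psi_{n+1}(t)+\mu\sum_c(\Gamma\mathbf m(t))^c\,\Omega^c\Psi_n(t). \tag{A4}
$$
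The colon contracts the two newest indices.

Put $\Psi_n'=\Psi_n(t)-\mathsf E\Psi_n(t)$ and $\nu_n^2=\mathsf E(\Psi_n'\cdot\Psi_n')$. Let $\nu_*$ be $\nu_0$ for the constant source. These are ordinary random variables, and
$$
\tfrac12\partial_t\nu_n^2=\mathrm{Re}\,\mathsf E(\Psi_n'\cdot\dot\Psi_n).
$$
The first term of (A4) contributes at most $\nu_n\nu_{n+1}$. In the second term, substitute $\Psi_n(t)=\Psi_n'+\mathsf E\Psi_n(t)$. The part quadratic in $\Psi'_n$ is anti-Hermitian, because $\Omega^c$ is antisymmetric, so it drops out. In the other part, only $\mathbf m(t)-\mathsf E\mathbf m(t)$ contributes. The conditional Cauchy–Schwarz inequality and $\nu_n(0)=0$ give, almost surely,
$$
\nu_n(t)\le\int_0^t\big[\nu_{n+1}+8\mu(n+1)\,|\mathsf E\Psi_n(s)|\,\nu_*\big]\,ds .
$$

Iterate this inequality $r$ times. By (A3), the remainder has mean at most $t^r\kappa_1^{n+r+1}(n+r)!/r!$. This tends to zero for $t\le t_1=1/(2\kappa_1)$. On that interval,
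$$
\nu_n(t)\le\int_0^t\mathcal K_n(s)\,\nu_*(s)\,ds,\qquad\mathcal K_n(s)=8\mu\sum_{r\ge0}\frac{t_1^r}{r!}(n+r+1)\,|\mathsf E\Psi_{n+r}(s)| .
$$
By (A3), the mean of $\mathcal K_n(s)$ is bounded in $s$, so $\mathcal K_n$ is almost surely integrable. Gronwall's inequality for the constant source and $n=0$ gives $\nu_*=0$. Then every $\nu_n$ vanishes on $[0,t_1]$.

The bound (A3) is preserved by the evolution, so the argument can be repeated on successive intervals of length $t_1$. Conjugation by $Q$ preserves $\mathcal Z$, which gives the starred statement. ∎

## Appendix B: Cavity equations at fixed connectance

We use the cavity method: the spins of $A$ are added to the evolving bath.

*Decoupling the edges:* Given all other edges, those between $A$ and $B$ form a uniform subset of prescribed size. They may be realized as an initial segment of a random ordering of the $A$–$B$ pairs. An initial segment of independent binomial length gives independent Bernoulli edges instead. The two lengths differ on average by at most $2\sqrt{pL_AL}$.

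Label the sites of $A$ by $1,\dots,L_A$. We may then arrange that
$$
\mathbb E\sum_{j\in B}\big(\Lambda_{ij}-v_j^{(i)}\big)^2\to0\qquad(i\in A),
$$
while the sources with $i>L_A$ are independent of the whole graph. Couplings inside $A$ tend to zero.

Let $\phi_i=\sum_jv^{(i)}_j\boldsymbol\sigma_j$. Duhamel's formula gives $\hat U=U_BV$ in the limit, where
$$
i\dot V=\sum_{i\in A}\boldsymbol\sigma_i\cdot\Gamma\big(\phi_i(t)+\mu\mathbf m(t)\big)V .
$$
By Lemma A, the fields in this equation are classical. Its solution is a product of $SU(2)$ matrices with entries in $\mathcal Z$. It is unique, because $V_1^\dagger V_2$ is constant for any two unitary solutions.

Denote the full evolution by a hat, $\hat O(t)=\hat U^\dagger O\hat U$. For $i\in A$ we obtain
$$
\hat{\boldsymbol\sigma}_i(t)=R_i(t)\boldsymbol\sigma_i,\qquad\dot R_i=2\,\big[\Gamma\big(\phi_i(t)+\mu\mathbf m(t)\big)\big]\times R_i,\qquad R_i(0)=1. \tag{B1}
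$$
The cross product acts on each column of the rotation matrix $R_i$. Likewise $\hat{\boldsymbol\sigma}_i(t)^\star=R_i^\star(t)O_i\boldsymbol\sigma_i$, where $R_i^\star$ solves (B1) with the starred fields. The diagonal sign matrix $O_i$ depends only on the factor of $Q$ at site $i$, and its mean is
$$
D=\mathrm{diag}(1-\delta,\,1-\delta,\,1).
$$

Introduce the six-component vectors $s_j(t)=(\boldsymbol\sigma_j(t),\boldsymbol\sigma_j(t)^\star)$ and $\Phi_i(t)=\sum_jv_j^{(i)}s_j(t)$. Put
$$
\Sigma(t,t')=\frac1L\sum_{j\in B}s_j(t)s_j(t')^T .
$$
Let $\mathcal G$ be the algebra generated by $\Sigma$, $\mathbf m$ and $\mathbf m^\star$ at all times.

**Lemma B.** *We have $\mathcal G\subset\mathcal Z$. Given $\mathcal G$, the processes $\Phi_i$ are independent centered Gaussian processes with covariance $\Sigma$. For each $i\in A$, with $R=R_i$,*
$$
\Sigma(t,t')=\mathbb E\left[\begin{pmatrix}R(t)R(t')^T&R(t)DR^\star(t')^T\\R^\star(t)DR(t')^T&R^\star(t)R^\star(t')^T\end{pmatrix}\Bigg|\,\mathcal G\right]. \tag{B2}
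$$

*Proof.* The average of $\Phi_i(t)\Phi_i(t')^T$ over $v^{(i)}$ is $\Sigma(t,t')$. By independence of the sources, $r^{-1}\sum_{i\le r}\Phi_i\Phi_i^T$ differs from $\Sigma$ by $O(r^{-1/2})$ in $\|\cdot\|_2$. With Lemma A, this shows $\mathcal G\subset\mathcal Z$.

For operators $O_j$ independent of $v^{(i)}$,
$$
\Big\|\sum_jv_j^{(i)}O_j\Big\|_2^2=\frac1L\sum_j\|O_j\|_2^2 . \tag{B3}
$$
The components of $\Phi_1(t)$ and $\Phi_2(t')$ commute in the limit. Applying (B3) twice gives, componentwise,
$$
L^{-2}\sum_{j,l}\|[s_j(t),s_l(t')]\|_2^2\to0. \tag{B4}
$$

Now average a product of components of the $\Phi$'s over the sources. Terms in which a source entry occurs exactly once vanish. Terms in which one occurs three or more times sum to $O(\max|v_j|)$ in operator norm. What remains is a sum over pairings. By (B4), we may reorder the factors in each pairing until partners are adjacent. The result is Wick's formula with covariance $\Sigma$. The generators of $\mathcal G$ do not depend on the sources, so this formula gives the conditional moments given $\mathcal G$. These determine the Gaussian law.

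For (B2), take $i>L_A$. Since $V$ commutes with $\phi_i(t)$ in the limit, (B3) gives
$$
\frac1L\sum_{j\in B}\|\hat{\boldsymbol\sigma}_j(t)-\boldsymbol\sigma_j(t)\|_2^2\to0 .
$$
Also $V$ commutes with $\mathbf m(t)$. Thus $\Sigma$, $\mathbf m(t)$ and $\mathbf m(t)^\star$ coincide in the limit with their analogues for the full evolution, summed over all $L$ sites.

Let $F$ be a product of entries of these analogues of $\Sigma$ and of unitary exponentials of the collective spins. The joint law of the graph and $Q$ is invariant under relabeling of sites. Therefore, for $i\in A$,
$$
\tau\big(F\,\hat s_i(t)\hat s_i(t')^T\big)=\tau\Big(F\,\frac1L\sum_j\hat s_j(t)\hat s_j(t')^T\Big)\to\tau\big(F\,\Sigma(t,t')\big).
$$
On the left, insert (B1), trace over spin $i$, and average over $O_i$. This produces the matrix in (B2). The limits of such $F$ span a dense subspace of $L^2(\mathcal G)$, which proves (B2). ∎

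*A field unseen by the replica:* Define
$$
\Sigma_\perp(t,t')=\sum_{e=e_x,e_y}\mathbb E\big[R(t)e\,(R(t')e)^T\,\big|\,\mathcal G\big]. \tag{B5}
$$
Since $1-D=\delta(e_xe_x^T+e_ye_y^T)$, Eq. (B2) gives
$$
\Sigma-\begin{pmatrix}\delta\Sigma_\perp&0\\0&0\end{pmatrix}=\mathbb E\left[\binom{R}{R^\star}D\binom{R}{R^\star}^{T}+\begin{pmatrix}0&0\\0&R^\star(1-D)R^{\star T}\end{pmatrix}\Bigg|\,\mathcal G\right].
$$
In each product the left factor is at time $t$ and the right factor at $t'$. The right side is a positive semidefinite kernel.

Given $\mathcal G$, we can therefore realize the same joint law with $\phi_1=\phi'+\phi''$. Here $\phi'$ is centered Gaussian with covariance $\delta\Sigma_\perp$, and it is independent of $\phi''$, $\phi_1^\star$ and all other $\Phi_i$. Equation (B2) also gives $\mathbb E[|\phi_1(t)|^2\,|\,\mathcal G]=3$.

## Appendix C: Loss of memory under an arbitrary drive

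This appendix is purely classical. The symbol $\|\cdot\|$ denotes a root mean square. It includes the sum over all indices and, for functions on $[0,1]$, the integral over that interval.

**Lemma C.** *Let $\zeta(t)$ be any deterministic, locally integrable vector function. Suppose that*
$$
\dot R=2(\Gamma\phi+\zeta)\times R,\qquad R(0)=1,\qquad\phi=\phi'+\phi'',\qquad\mathbb E|\phi(t)|^2=3 .
$$
*Suppose that $\phi'$ is centered Gaussian with covariance $\delta\Sigma_\perp$, where $\Sigma_\perp$ is given by (B5) without the conditioning. Let $y(t)$ be a vector process with $|y|\le1$, such that $(\phi'',y)$ is independent of $\phi'$. Then*
$$
\Big\|\frac1T\int_0^TR(t)^Ty(t)\,dt\Big\|\le C(\delta T)^{-\gamma},
$$
*where $C$ and $\gamma>0$ depend only on $\lambda$.*

*Proof.* We first work on one interval $[t_0,t_0+\ell]$, parametrized by $t=t_0+\ell s$ with $s\in[0,1]$.

*Step 1: The noise contains the motion of the spin.* The process $2\ell\phi'$ has covariance operator $4\ell^2\delta\Sigma_\perp$ on $L^2([0,1];\mathbb R^3)$, and $\mathrm{tr}\,\Sigma_\perp=2$. Let $f_k$ be its finitely many orthonormal eigenfunctions with eigenvalues $v_k\ge1$. Let $\Pi$ be the projector on their span. We claim that
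$$
\epsilon^2:=\sum_{e=e_x,e_y}\|(1-\Pi)Re\|^2=\mathrm{tr}\,(1-\Pi)\Sigma_\perp\le26\,(\delta\ell)^{-2/3}. \tag{C1}
$$
This is trivial for $\delta\ell<1$, so suppose $\delta\ell\ge1$.

Let $R_0$ solve the equation of motion with $\phi=0$. Then $|\partial_s(R_0^TRe)|\le2\ell|\phi|$, whatever $\zeta$ is. Let $\Pi_N$ project on functions equal to $R_0$ times a step function with $N$ equal steps. It has rank $3N$, and the derivative bound gives $\mathrm{tr}\,\Sigma_\perp(1-\Pi_N)\le24\ell^2/N^2$.

The operator $(1-\Pi)\Sigma_\perp$ is bounded above both by $\Sigma_\perp$ and by $1/(4\ell^2\delta)$. Splitting its trace with $\Pi_N$ gives
$$
\epsilon^2\le\frac{3N}{4\ell^2\delta}+\frac{24\ell^2}{N^2}.
$$
The choice $N=\lceil\ell(\delta\ell)^{1/3}\rceil$ proves (C1).

*Step 2: The mean is controlled by the fluctuations.* Put $\tilde R(s)=R(t)R(t_0)^T$, which depends only on the field inside the interval. Define
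$$
u=\tilde R^Ty,\qquad\bar u=\int_0^1u\,ds,\qquad\beta(s)=\int_0^s(u-\bar u)\,ds' .
$$
We show that, for a constant $C_0\ge1$ depending only on $\lambda$,
$$
\|\bar u\|^2\le C_0\big(\|\beta\|^2+\epsilon^2\big). \tag{C2}
$$

Let $z_k=\langle f_k,2\ell\phi'\rangle$. These are independent Gaussian variables of variances $v_k$. They are independent of $\phi''$, of $y$, and of the remaining modes of $\phi'$ on the interval. Write $\partial_k=\partial/\partial z_k$, and set
$$
\chi_k=\tilde R^T\Gamma f_k,\qquad\theta_k(s)=\int_0^s\chi_k\,ds' .
$$
Variation of constants gives
$$
\partial_ku=-\theta_k\times u,\qquad\partial_l\chi_k=-\theta_l\times\chi_k .
$$
Since $\mathrm{tr}\,\Gamma^2\le1$, Bessel's inequality gives, for any matrix function $\mathsf A(s)$,
$$
\sum_k\Big|\int_0^1\mathsf A\chi_k\,ds\Big|^2\le\int_0^1\|\mathsf A\|_{\rm op}^2\,ds. \tag{C3}
$$
In particular, $\sum_k|\theta_k(s)|^2\le1$.

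Consider $F=\int_0^1\beta\,ds=\int_0^1(\frac12-s)u\,ds$, which satisfies $\|F\|\le\|\beta\|$. With $w(s)=s(1-s)/2$,
$$
\int_s^1(\tfrac12-s')\,u\,ds'=-w(s)\bar u+r(s),\qquad r(s)=(s-\tfrac12)\beta(s)+\int_s^1\beta\,ds' ,
$$
and $\|r\|\le\frac32\|\beta\|$. Therefore
$$
\partial_kF=\Xi_k-\int_0^1\chi_k\times r\,ds,\qquad\Xi_k=\int_0^1w\,\chi_k\times\bar u\,ds .
$$
By (C3) and $w\le1/8$, we have
$$
\|\partial F-\Xi\|\le\tfrac32\|\beta\|,\qquad\|\Xi\|\le\tfrac18\|\bar u\| .
$$
Next, $\partial_l\bar u=-\int_0^1\chi_l\times[(1-s)\bar u-\beta]\,ds$, so $\|\partial\bar u\|\le\|\bar u\|+\|\beta\|$. Differentiating $\Xi_k$ and using (C3) again yields
$$
\|\partial\Xi\|\le\tfrac18\big(2\|\bar u\|+\|\beta\|\big).
$$

Let $\mathcal D=\sum_k(z_k\Xi_k/v_k-\partial_k\Xi_k)$. Gaussian integration by parts [20] gives
$$
\mathbb E\sum_k\partial_kF\cdot\Xi_k=\mathbb E\,F\cdot\mathcal D,
$$
$$
\|\mathcal D\|^2=\sum_k\frac{\mathbb E|\Xi_k|^2}{v_k}+\sum_{k,l}\mathbb E\,\partial_k\Xi_l\cdot\partial_l\Xi_k\le\|\Xi\|^2+\|\partial\Xi\|^2 .
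$$
Combining these estimates,
$$
\|\Xi\|^2\le\tfrac32\|\beta\|\,\|\Xi\|+\|\beta\|\big(\|\Xi\|+\|\partial\Xi\|\big)\le\|\beta\|\big(\|\bar u\|+\|\beta\|\big). \tag{C4}
$$

We now bound $\Xi$ from below, sample by sample. The linear map
$$
\mathcal Xf=\int_0^1w\,(\tilde R^T\Gamma f)\times\bar u\,ds
$$
has norm at most $1/8$. Also $|\Xi|$ is the Hilbert–Schmidt norm of $\mathcal X\Pi$. The matrix $\Theta=\int_0^1w\,\tilde R^T\Gamma\tilde R\,ds$ satisfies $\Theta\ge\lambda/12$.

Choose a unit vector $e$ in the $xy$ plane such that $\Theta R(t_0)e$ is orthogonal to $\bar u$. This is possible because it is one linear condition in a plane. The function $Re$ has unit norm, and
$$
|\mathcal X(Re)|=|\Theta R(t_0)e\times\bar u|\ge\frac\lambda{12}|\bar u| .
$$
Split $Re$ into $\Pi Re$ and $(1-\Pi)Re$. The squared norm of the second part is at most the sum of those for $e_x$ and $e_y$. Averaging gives
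$$
\|\Xi\|\ge\frac\lambda{12}\|\bar u\|-\epsilon .
$$
With (C4), we obtain
$$
\frac{\lambda^2}{144}\|\bar u\|^2\le2\epsilon^2+2\|\beta\|\,\|\bar u\|+2\|\beta\|^2,
$$
which implies (C2).

*Step 3: Iteration over scales.* We adapt the hole-filling iteration of elliptic regularity theory. On each interval, $u$ differs from $R^Ty$ by the constant rotation $R(t_0)$. So $\|\bar u\|$ and $\|\beta\|$ may be computed from $R^Ty$.

Let $\alpha_j$ be the average of $\|\bar u\|^2$ over the $2^j$ dyadic subintervals of $[0,T]$. Then $\alpha_j\le\alpha_{j+1}\le1$.

On an interval of level $j$, expand $R^Ty$ minus its mean into Haar layers $\eta_k$, $k\ge0$. The layer $\eta_k$ has mean zero on each cell of relative length $2^{-k}$. Its primitive therefore has norm at most $2^{-k}\|\eta_k\|$, and
$$
\|\beta\|^2\le2\sum_k2^{-k}\|\eta_k\|^2 .
$$
The average of $\|\eta_k\|^2$ over level $j$ is $\alpha_{j+k+1}-\alpha_{j+k}$.

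Set $\tilde\alpha_j=\sum_{k\ge0}2^{-k-1}\alpha_{j+k}$. Then $\alpha_j\le\tilde\alpha_j\le1$ and $\alpha_j=2\tilde\alpha_j-\tilde\alpha_{j+1}$. Equations (C1) and (C2) give
$$
\alpha_j\le4C_0(\tilde\alpha_{j+1}-\tilde\alpha_j)+26\,C_0\Big(\frac{2^j}{\delta T}\Big)^{2/3}.
$$
It follows that
$$
\tilde\alpha_j\le q\,\tilde\alpha_{j+1}+7\Big(\frac{2^j}{\delta T}\Big)^{2/3},\qquad q=\frac{4C_0+1}{4C_0+2}\in[\tfrac56,1).
$$
For $\delta T\ge1$, iterate up to $j_*=\lfloor\log_2\delta T\rfloor$. Since $2^{2/3}q>1.3$, the error terms form a geometric series, and $\alpha_0\le C'q^{j_*}$. The lemma follows with $2^{-2\gamma}=q$. For $\delta T<1$ it is trivial. ∎

## Appendix D: Proof of the theorem

Take $\delta=1/(2k+2)$, so that $(1-\delta)^k\ge1/2$. Averaging $QSQ$ over $Q$ multiplies a string $S$ by $(1-\delta)^{N_\perp(S)}$. Hence, with $t$ in units of $t_L$,
$$
\overline{W_k}\le2\sum_{P'}\tau\big(P'(t)\,P'(t)^\star\big).
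$$
Here $P'(t)$ is the full Heisenberg evolution. The sum runs over the $3^{L_A}$ strings with support exactly $A$, and each term is nonnegative.

A uniform rotation of the spins acts orthogonally on the span of these strings. The sum may therefore be evaluated in the rotating frame. By (B1), it converges to
$$
\mathbb E\prod_{i\in A}\mathrm{tr}\big(R_iDR_i^{\star T}\big)=3^{L_A-1}\sum_{e=e_x,e_y,e_z}(e\cdot De)\;e\cdot\mathbb E\big[R_1^Ty_e\big],
$$
where
$$
y_e=R_1^\star e\prod_{i\in A,\,i\ne1}\tfrac13\mathrm{tr}\big(R_iDR_i^{\star T}\big).
$$
The sum is Lipschitz in $t$ uniformly in $L$, so its time average converges as well.

Condition on $\mathcal G$. Then $\zeta=\mu\Gamma\mathbf m(t)$ is deterministic and $|y_e|\le1$. By Appendix B, $(\phi'',y_e)$ is independent of $\phi'$, and $\phi'$ has the covariance required in Lemma C. That lemma bounds the time average of each of the three terms by $3^{L_A-1}C(\delta T)^{-\gamma}$. Its constants depend only on $\lambda$, which is a function of $h/g$. Averaging over $\mathcal G$ and adjusting $C$ proves (5). ∎
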